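\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{definition}[lemma]{Definition}
\numberwithin{equation}{section}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\sA}{{\sf A}}
\newcommand{\Gr}{{\sf Gr}}
\newcommand{\gr}{{\sf gr}}
\newcommand{\cp}{{\sf cohproj}}

\begin{document}

\title{Noncommutative $\mathbb{P}^1$-bundles of arbitrary rank}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{2020 {\it Mathematics Subject Classification.} Primary 14A22; Secondary 16S38, 18G80}

\begin{abstract}
Let $X$ and $Y$ be smooth varieties of the same dimension, and let $\cE$ be a locally free $X$--$Y$-bimodule of rank $(m,n)$. We prove that Van den Bergh's noncommutative symmetric algebra of $\cE$ is coherent for all $m$ and $n$. For $mn\geq 4$ we also prove that its components are locally free of the expected ranks, and that the resulting noncommutative $\mathbb{P}^1$-bundle satisfies a projective bundle formula. For $mn>4$ this bundle is not noetherian. The results follow from a coherence theorem for sequences of adjoint functors between locally noetherian categories.
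\end{abstract}

\maketitle

\section{Introduction}
A rank two vector bundle on a variety $X$ has a symmetric algebra which is flat over $X$ and noetherian. These two facts underlie the homological study of the associated $\mathbb{P}^1$-bundle. Van den Bergh \cite{vdb} replaces the vector bundle by a locally free bimodule $\cE$ between two smooth varieties $X$ and $Y$, and attaches to it a sheaf $\mathbb{Z}$-algebra $\bS(\cE)$. The construction makes sense whatever the left rank $m$ and the right rank $n$ of $\cE$ may be. To obtain a space from it, however, one has to know that the finitely presented $\bS(\cE)$-modules form an abelian category, that is, that $\bS(\cE)$ is {\it coherent}. One can then define $\cp\,\bS(\cE)$ to be the quotient of this category by the bounded modules.

The available results fall into two groups. Over varieties of arbitrary dimension, flatness and the noetherian property were proved by Van den Bergh for $(m,n)=(2,2)$ \cite{vdb}, and by de Thanhoffer de V\"olcsey and Presotto for $(m,n)=(4,1)$ \cite{dtp}. In higher rank, coherence is known when the base has dimension zero. This is due to Piontkovski \cite{piont} and Minamoto \cite{minamoto} for vector spaces, and to Chan and Nyman \cite{species} for bimodules over division rings. To our knowledge, the case of a base of positive dimension and $mn>4$ has remained open, already for curves.

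We settle this case, by an argument which treats all ranks and dimensions at once. Let $k$ be an algebraically closed field. Write $\cE_i$ for the $i$th iterated dual of $\cE$, and $\bS_{ij}$ for the components of $\bS(\cE)$.

\begin{theorem}\label{thm.main}
Let $X$ and $Y$ be smooth varieties of dimension $d$ over $k$, and let $\cE$ be a locally free $X$--$Y$-bimodule of rank $(m,n)$, with $m,n\geq1$.
\begin{enumerate}
\item $\bS(\cE)$ is coherent.
\item If $mn\geq4$, then each $\bS_{ij}$ is locally free on both sides, and for $j\geq i-1$ there is an exact sequence
$$0\longrightarrow \bS_{ij}\longrightarrow \bS_{i,j+1}\otimes\cE_{j+1}\longrightarrow \bS_{i,j+2}\longrightarrow0.$$
If $mn\leq3$, then $\bS_{ij}=0$ for $j-i\geq5$.
\item If $mn\geq4$, there is a semiorthogonal decomposition
$$D^b(\cp\,\bS(\cE))=\langle D^b({\sf coh}\,Y),D^b({\sf coh}\,X)\rangle,$$
and $\cp\,\bS(\cE)$ has homological dimension $d+1$. It is Ext-finite if $X$ and $Y$ are projective.
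\item If $mn>4$, then $\cp\,\bS(\cE)$ is not noetherian.
\end{enumerate}
\end{theorem}

For example, every line bundle on a smooth curve of bidegree $(m,n)$ in $\mathbb{P}^1\times\mathbb{P}^1$, with $mn>4$, defines a nonnoetherian noncommutative ruled surface with the homological properties in (3).

The proof rests on a description of the modules which are eventually {\it helices}. Following \cite{morphisms}, we use this word for a sequence of objects linked by Euler exact sequences. Coherence amounts to the statement that every finitely presented module is a helix in high degrees. Over a division ring one can see this by splitting off preinjective summands, as in the theory of reflection functors \cite{bgp,dr}. Over a variety the relevant submodules do not split off. We show instead that any failure of exactness, however high its degree, produces a bounded submodule generated in one {\it fixed} degree. The ascending chain condition in that degree then finishes the proof. The only hypothesis needed is that no nonzero free module is bounded, and this follows from an inequality of Golod--Shafarevich type \cite{gs}.

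Sections 2--5 develop the argument for adjoint functors between locally noetherian categories, so it applies equally to noncommutative bases. Section 6 specializes it to sheaf bimodules. We do not give a new proof of the noetherian property in the case $mn=4$.

\section{Adjoint sequences and their modules}
In this section we set up the module category and describe its finitely presented objects.

\begin{definition}
An {\it adjoint sequence} consists of locally noetherian Grothendieck categories $\sA_i=\sA_{i+2}$ and functors $F_i:\sA_i\to\sA_{i+1}$, for $i\in\mathbb{Z}$, together with adjunctions making $F_{i+1}$ right adjoint to $F_i$.
\end{definition}

Each $F_i$ has an adjoint on both sides, so it is exact and preserves colimits. Since its right adjoint preserves colimits, it preserves noetherian objects. Since its left adjoint is exact, it preserves injectives. We fix an adjoint sequence until Section 6.

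A {\it module} $M$ consists of objects $M_l\in\sA_l$ and maps $\mu_l:F_lM_l\to M_{l+1}$ such that, for each $l$, the sequence
\begin{equation}\label{eqn.K}
K^l(M):\qquad M_l\xrightarrow{\ \mu_l^\flat\ }F_{l+1}M_{l+1}\xrightarrow{\ \mu_{l+1}\ }M_{l+2}
\end{equation}
is a complex. Here $\mu_l^\flat$ is the adjoint of $\mu_l$. Modules form a Grothendieck category $\Gr$, in which kernels and colimits are computed degreewise.

We denote the homology of (\ref{eqn.K}), from left to right, by $H^l_2(M)$, $H^l_1(M)$ and $H^l_0(M)$. The functor $K^l$ is exact, so a short exact sequence of modules gives a long exact homology sequence.

A module $M$ is {\it right bounded} if $M_l=0$ for $l\gg0$. It is {\it generated in degree $a$} if $M_l=0$ for $l<a$ and $\mu_l$ is an epimorphism for $l\geq a$. In that case $H_0^l(M)=0$ for $l\geq a-1$. We write $M_{\geq a}$ for the submodule of $M$ formed by the components of degree at least $a$.

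For $A\in\sA_i$, the {\it free module} $P_i(A)$ is zero in degrees less than $i$, is $A$ in degree $i$, and is defined in higher degrees by
$$P_i(A)_{l+2}=\operatorname{coker}\big(\mu_l^\flat:P_i(A)_l\to F_{l+1}P_i(A)_{l+1}\big),\qquad l\geq i-1.$$
Thus $H_0^l$ and $H_1^l$ vanish on $P_i(A)$ for $l\geq i-1$, and $P_i$ is left adjoint to $M\mapsto M_i$. A module is {\it finitely presented} if it is the cokernel of a map between finite sums of modules $P_i(A)$ with $A$ noetherian. Let $\gr$ denote the full subcategory of such modules.

\begin{lemma}\label{lem.fp}
A module $M$ is finitely presented if and only if all $M_l$ are noetherian, $M_l=0$ for $l\ll0$, and $H_0^l(M)=H_1^l(M)=0$ for $l\gg0$.
\end{lemma}

\begin{proof}
The conditions hold for $P_i(A)$ with $A$ noetherian. They are preserved by finite sums and cokernels, so they are necessary.

Conversely, suppose they hold. For large $b$, the map $G=\bigoplus_{j\leq b}P_j(M_j)\to M$ is an epimorphism from a finite sum. Its kernel $N$ has noetherian components and vanishes in low degrees. The exact sequence $H_1^l(M)\to H_0^l(N)\to H_0^l(G)$ shows that $H_0^l(N)=0$ for $l\gg0$. Hence $N$ is also a quotient of a finite sum of the required kind.
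\end{proof}

\section{Helices}
We now study the remaining homology object $H_2^l$.

\begin{definition}
A module $M$ is a {\it helix from degree $a$} if
$$0\longrightarrow M_l\longrightarrow F_{l+1}M_{l+1}\longrightarrow M_{l+2}\longrightarrow0$$
is exact for all $l\geq a$.
\end{definition}

\begin{definition}
For $s\geq0$, the adjoint sequence is {\it $s$-nondegenerate} if $P_j(C)_l\neq0$ whenever $C\in\sA_j$ is a nonzero noetherian object and $0\leq l-j\leq s$. It is {\it nondegenerate} if this holds for every $s$.
\end{definition}

Since $P_j$ is right exact and a nonzero noetherian object has a simple quotient, it is enough to test simple objects $C$.

We also need the construction dual to that of a free module. For $B\in\sA_b$, define a module $I=I_b(B)$ by setting $I_l=0$ for $l>b$, $I_b=B$, and
$$I_l=\ker\big(\mu_{l+1}:F_{l+1}I_{l+1}\to I_{l+2}\big)\qquad\text{for } l<b,$$
with $\mu_l^\flat$ the inclusion. By construction $H_2^l(I)=H_1^l(I)=0$ for $l<b$. If $B$ is noetherian, so are all the $I_l$.

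\begin{proposition}\label{prop.cofree}
Suppose the adjoint sequence is $s$-nondegenerate. If $B\in\sA_b$ is noetherian and $0\leq b-a\leq s$, then $I_b(B)_{\geq a}$ is generated in degree $a$.
\end{proposition}

\begin{proof}
Put $I=I_b(B)$ and suppose the assertion fails. Let $j$ be the largest integer such that $\mu_{j-1}:F_{j-1}I_{j-1}\to I_j$ is not an epimorphism. Then $a<j\leq b$.

Define a submodule $N\subseteq I$ by $N_l=I_l$ for $l\leq j-1$ and $N_{l+1}=\mu_l(F_lN_l)$ for $l\geq j-1$. The quotient $Q=I/N$ vanishes in degrees less than $j$, and $C=Q_j$ is nonzero and noetherian.

Let $j-1\leq l\leq b-1$. By the maximality of $j$ we have $H_0^l(I)=0$, and hence $H_0^l(Q)=0$. Both outer terms of the exact sequence
$$H_1^l(I)\longrightarrow H_1^l(Q)\longrightarrow H_0^l(N)$$
vanish, so $H_1^l(Q)=0$ as well. Thus $Q_{l+2}$ is the cokernel of $Q_l\to F_{l+1}Q_{l+1}$.

By induction on the degree, the canonical map $P_j(C)\to Q$ is an isomorphism in all degrees up to $b+1$. Therefore $P_j(C)_{b+1}=0$. Since $b+1-j\leq b-a\leq s$, this is a contradiction.
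\end{proof}

The next result moves a failure of exactness down to a prescribed degree.

\begin{proposition}\label{prop.key}
Suppose the adjoint sequence is $s$-nondegenerate. Let $M$ be a module with noetherian components such that $H_1^l(M)=0$ for all $l\geq a$. If $H_2^b(M)\neq0$ for some $b$ with $a\leq b\leq a+s$, then $M$ has a nonzero right bounded submodule generated in degree $a$.
\end{proposition}

\begin{proof}
Take $b\geq a$ minimal with $B=H_2^b(M)\neq0$, and put $I=I_b(B)$. Since $\mu_b^\flat$ kills $B\subseteq M_b$, the inclusion of $B$ defines an embedding $I_{\geq b}\to M$.

Suppose $a\leq l<b$ and we have an embedding $I_{\geq l+1}\to M$. Because $H_2^l(M)=H_1^l(M)=0$, the map $\mu_l^\flat$ identifies $M_l$ with the kernel of $F_{l+1}M_{l+1}\to M_{l+2}$. The object $I_l$ is the corresponding kernel for $I$. As $F_{l+1}$ is exact, we obtain a monomorphism $I_l\to M_l$. It is compatible with $\mu_l^\flat$, and hence with $\mu_l$.

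By descending induction, $I_{\geq a}$ embeds in $M$. This submodule is nonzero and right bounded. It is generated in degree $a$ by Proposition \ref{prop.cofree}.
\end{proof}

\begin{cor}\label{cor.euler}
If the adjoint sequence is $s$-nondegenerate and $A\in\sA_i$ is noetherian, then $H_2^l(P_i(A))=0$ for $i-1\leq l\leq i-1+s$. If it is nondegenerate, then $P_i(A)$ is a helix from degree $i-1$ for every $A\in\sA_i$, and $P_i$ is an exact functor.
\end{cor}

\begin{proof}
The module $P_i(A)$ vanishes in degree $i-1$, so it has no nonzero submodule generated in that degree. The first assertion now follows from Proposition \ref{prop.key} with $a=i-1$.

In the nondegenerate case, this shows that $P_i(A)$ is a helix from degree $i-1$ when $A$ is noetherian. The general case follows by taking filtered colimits. Finally, $A\mapsto P_i(A)_{l+2}$ is the cokernel of a monomorphism between functors which are exact by induction on $l$. It is therefore exact.
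\end{proof}

\section{The coherence theorem}
The following is our main general result.

\begin{theorem}\label{thm.coh}
Suppose the adjoint sequence is nondegenerate. Then every finitely presented module is a helix from some degree, and $\gr$ is closed under kernels, cokernels and extensions in $\Gr$.
\end{theorem}

\begin{proof}
Let $M\in\gr$. By Lemma \ref{lem.fp}, there is an $a$ such that $H_0^l(M)=H_1^l(M)=0$ for $l\geq a$. Since $M_a$ is noetherian, we may choose a right bounded submodule $N\subseteq M$, generated in degree $a$, for which $N_a$ is maximal.

The quotient $M/N$ has no nonzero right bounded submodule generated in degree $a$. Indeed, the preimage in $M$ of such a submodule would again be right bounded and generated in degree $a$, and would be strictly larger than $N$ in that degree.

For $l\geq a$, the exact sequence $H_1^l(M)\to H_1^l(M/N)\to H_0^l(N)$ gives $H_1^l(M/N)=0$. Proposition \ref{prop.key} now shows that $H_2^l(M/N)=0$ for all $l\geq a$. As $M$ and $M/N$ agree in high degrees, $M$ is a helix from some degree.

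Together with Lemma \ref{lem.fp}, this identifies $\gr$ with the class of modules which have noetherian components, vanish in low degrees, and are helices from some degree. If two terms of a short exact sequence lie in this class, so does the third. In particular, $\gr$ is closed under extensions.

If $f:M\to M'$ is a map in $\gr$, then $\operatorname{coker}f\in\gr$ by the proof of Lemma \ref{lem.fp}. It follows that $\operatorname{im}f\in\gr$, and then that $\ker f\in\gr$.
\end{proof}

\begin{example}
Suppose no $F_i$ sends a simple object to zero or to a simple object. Then the adjoint sequence is nondegenerate.

To see this, let $M_j=C$ be simple and put $M_l=0$ for $l<j$. Suppose $M_l$ is zero or simple and $M_{l+1}$ is simple. Then $M_l\to F_{l+1}M_{l+1}$ is not an epimorphism, so we may take $M_{l+2}$ to be a simple quotient of its cokernel. This constructs a quotient of $P_j(C)$ which is nonzero in every degree $l\geq j$.

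For instance, let $R$ be any right noetherian ring, and let each $F_i$ be the functor $A\mapsto A^{\oplus n}$ on right $R$-modules, with $n\geq2$. Theorem \ref{thm.coh} shows that $R\langle x_1,\ldots,x_n\rangle/(x_1^2+\cdots+x_n^2)$ is graded right coherent.
\end{example}

\section{The derived category}
Throughout this section the adjoint sequence is nondegenerate. The right bounded objects of $\gr$ form a Serre subcategory ${\sf tors}$. Let $\pi:\gr\to\cp=\gr/{\sf tors}$ be the quotient functor, and let ${\sf a}_i\subseteq\sA_i$ be the subcategory of noetherian objects. By Corollary \ref{cor.euler}, we have exact functors $f_i^*=\pi P_i:{\sf a}_i\to\cp$, and
\begin{equation}\label{eqn.adj}
\Ext^q_{\Gr}(P_i(A),N)\cong\Ext^q_{\sA_i}(A,N_i).
\end{equation}

We use two standard facts. First, suppose ${\sf B}$ is an exact abelian full subcategory of an abelian category ${\sf C}$. If for every epimorphism $C\to B$ with $B\in{\sf B}$ there is a map $B'\to C$ with $B'\in{\sf B}$ and $B'\to B$ epic, then $D^b({\sf B})\to D^b({\sf C})$ is fully faithful \cite[Section 12]{keller}. This applies to ${\sf a}_i\subseteq\sA_i$ and to $\gr\subseteq\Gr$. Second, $D^b(\cp)$ is the Verdier quotient of $D^b(\gr)$ by the complexes with cohomology in ${\sf tors}$ \cite[Theorem 3.2]{miyachi}.

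\begin{lemma}\label{lem.res}
If $M$ is a helix from degree $a$, there is an exact sequence
\begin{equation}\label{eqn.res}
0\longrightarrow P_{a+2}(M_a)\longrightarrow P_{a+1}(M_{a+1})\longrightarrow M_{\geq a+1}\longrightarrow0.
\end{equation}
In particular, if $T[j]$ denotes the object $T\in\sA_j$ regarded as a module concentrated in degree $j$, there is an exact sequence
\begin{equation}\label{eqn.simple}
0\longrightarrow P_{j+2}(T)\longrightarrow P_{j+1}(F_jT)\longrightarrow P_j(T)\longrightarrow T[j]\longrightarrow0.
\end{equation}
\end{lemma}

\begin{proof}
The maps in (\ref{eqn.res}) are adjoint to $\mu_a^\flat$ and to the identity of $M_{a+1}$. The sequence is clearly exact in degrees at most $a+1$, and in degree $a+2$ it is $K^a(M)$. All three terms are helices from degree $a+1$, so exactness in higher degrees follows by induction from the $3\times3$ lemma. To obtain (\ref{eqn.simple}), take $M=P_j(T)$ and $a=j$.
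\end{proof}

\begin{proposition}\label{prop.ext}
Let $M,N\in\gr$. Suppose $M_l=0$ for $l<a$, and $N$ is a helix from degree $a$. Then the map $\Ext^q_{\Gr}(M,N)\to\Ext^q_{\cp}(\pi M,\pi N)$ is an isomorphism for all $q$.
\end{proposition}

\begin{proof}
Let $N\to J^\bullet$ be an injective resolution in $\Gr$. Since the $P_l$ are exact, the components of $J^\bullet$ are injective. Hence so are all terms of $K^j(J^\bullet)$.

Applying $\Hom(-,J^\bullet)$ to the three free terms of (\ref{eqn.simple}) gives, by adjunction, the double complex $\Hom(T,K^j(J^\bullet))$. Therefore
$$\operatorname{RHom}_{\Gr}(T[j],N)\cong\operatorname{RHom}_{\sA_j}(T,K^j(N)),$$
and this vanishes for $j\geq a$. For $b\geq a$, the module $M/M_{\geq b}$ is a finite extension of such modules $T[j]$. It follows that $\Ext^q(M,N)\cong\Ext^q(M_{\geq b},N)$.

Truncation in degrees at least $b$ is an exact endofunctor of $\gr$ with a natural map to the identity. It kills any given bounded complex with cohomology in ${\sf tors}$ once $b$ is large. Thus the maps $M_{\geq b}\to M$ are cofinal among the maps to $M$ in $D^b(\gr)$ whose cone has cohomology in ${\sf tors}$. We conclude that
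$$\Ext^q_{\cp}(\pi M,\pi N)=\varinjlim_b\Ext^q(M_{\geq b},N)=\Ext^q(M,N).\qedhere$$
\end{proof}

The next theorem is the analogue of the projective bundle formula of Beilinson and Orlov.

\begin{theorem}\label{thm.sod}
The functors $f_i^*:D^b({\sf a}_i)\to D^b(\cp)$ are fully faithful, and there is a semiorthogonal decomposition
$$D^b(\cp)=\langle f_1^*D^b({\sf a}_1),f_0^*D^b({\sf a}_0)\rangle.$$
If ${\sf a}_0$ and ${\sf a}_1$ have homological dimension $d$, then $\cp$ has homological dimension $d+1$. If the adjoint sequence is $k$-linear and both categories are Ext-finite, then so is $\cp$.
\end{theorem}

\begin{proof}
By Corollary \ref{cor.euler}, Proposition \ref{prop.ext} and (\ref{eqn.adj}),
$$\Ext^q(f_i^*A,f_l^*B)\cong\Ext^q(A,P_l(B)_i)\qquad\text{for }i\geq l-1.$$
Taking $i=l$ gives full faithfulness. Taking $i=l-1$ gives $\Ext^*(f_i^*A,f_{i+1}^*B)=0$.

Applying $\pi$ to (\ref{eqn.simple}) yields an exact sequence
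\begin{equation}\label{eqn.eul}
0\longrightarrow f_{j+2}^*T\longrightarrow f_{j+1}^*F_jT\longrightarrow f_j^*T\longrightarrow0.
\end{equation}
Hence the triangulated subcategory generated by the images of $f_0^*$ and $f_1^*$ contains the image of $f_j^*$ for every $j\geq0$. By Theorem \ref{thm.coh} and (\ref{eqn.res}), it contains every $\pi M$. This proves the decomposition.

Given $M,N\in\gr$, choose $a$ such that both are helices from degree $a$. By Proposition \ref{prop.ext}, (\ref{eqn.res}) and (\ref{eqn.adj}), there is an exact sequence
$$\Ext^{q-1}(M_a,N_{a+2})\longrightarrow\Ext^q(\pi M,\pi N)\longrightarrow\Ext^q(M_{a+1},N_{a+1}).$$
This gives Ext-finiteness and the upper bound $d+1$. The bound is attained, since (\ref{eqn.eul}) gives $\Ext^{d+1}(f_0^*A,f_2^*T)\cong\Ext^d(A,T)$ for all $A,T\in{\sf a}_0$.
\end{proof}

\section{An application: symmetric algebras of sheaf bimodules}
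We now turn to the setting of Theorem \ref{thm.main}, and first recall some facts from \cite[Sections 3 and 4]{vdb}.

A {\it coherent $X$--$Y$-bimodule} is a coherent sheaf $\cE$ on $X\times Y$ whose support is finite over both factors. It is {\it locally free of rank $(m,n)$} if its direct images on $X$ and $Y$ are locally free of ranks $m$ and $n$. Since $X$ and $Y$ are smooth of the same dimension, a coherent bimodule which is locally free on one side is locally free on the other.

A locally free bimodule has locally free left and right duals. We thus obtain bimodules $\cE_i$, for $i\in\mathbb{Z}$, with $\cE_0=\cE$ and $\cE_{i+1}=\cE_i^*$, such that $-\otimes\cE_{i+1}$ is right adjoint to $-\otimes\cE_i$. Put $X_i=X$ for $i$ even and $X_i=Y$ for $i$ odd. The algebra $\bS(\cE)$ is generated by the $\cE_i$, subject to the relations given by the units $\cO_{X_i}\to\cE_i\otimes\cE_{i+1}$.

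Consider the adjoint sequence with $\sA_i={\sf Qcoh}\,X_i$ and $F_i=-\otimes\cE_i$. By the description just given, $\Gr$ is the category of graded right $\bS(\cE)$-modules, and $P_i(A)_j=A\otimes\bS_{ij}$.

Put $r_i=m$ for $i$ even and $r_i=n$ for $i$ odd.

\begin{lemma}\label{lem.rank}
If $A\in{\sf coh}\,X_i$ has finite length, then $\dim_kF_iA=r_i\dim_kA$.
\end{lemma}

\begin{proof}
We must show that $\cE_i$ has left rank $r_i$. It suffices to show that duality interchanges the two ranks of a locally free bimodule, say of $\cE$.

Let $K=k(X)$ and $L=k(Y)$. Every component of the support of $\cE$ dominates both $X$ and $Y$. The generic stalk $V$ of $\cE$ is therefore a $K\otimes_kL$-module of dimension $m$ over $K$ and $n$ over $L$. The generic stalk of $\cE^*$ is $\Hom_L(V,L)$.

Each composition factor of $V$ is a field which is finite over $L$, and so is isomorphic to its $L$-dual. Thus $V$ and $\Hom_L(V,L)$ have the same composition factors. In particular, they have the same dimension over $K$ and the same dimension over $L$.
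\end{proof}

Let $\delta=\sqrt{mn}$, and define $u_t$ by $u_{-1}=0$, $u_0=1$ and $u_{t+1}=\delta u_t-u_{t-1}$. If $mn\geq4$, then $u_t>0$ for all $t\geq0$. If $mn=1,2,3$, then $\delta=2\cos(\pi/h)$ with $h=3,4,6$ respectively. In that case $u_t>0$ for $0\leq t\leq h-2$, and $u_{h-1}=0$.

For a module $M$ whose components have finite length, put $q_l(M)=\sqrt{r_l}\,\dim_kM_l$. If $H_0^l(M)=H_1^l(M)=0$, then Lemma \ref{lem.rank} gives
\begin{equation}\label{eqn.rec}
q_{l+2}(M)=\delta\,q_{l+1}(M)-q_l(M)+\sqrt{r_l}\,\dim_kH_2^l(M).
\end{equation}

\begin{proposition}\label{prop.nondeg}
If $mn\geq4$, the adjoint sequence is nondegenerate. If $mn\leq3$, then $\bS_{ij}=0$ for $j-i\geq h-1$.
\end{proposition}

\begin{proof}
Let $C\in{\sf coh}\,X_i$ be simple, so that $\dim_kC=1$, and let $M=P_i(C)$. Put $e_l=\sqrt{r_l}\,\dim_kH_2^l(M)\geq0$. Solving (\ref{eqn.rec}) gives
\begin{equation}\label{eqn.solve}
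q_{i+t}(M)=\sqrt{r_i}\,u_t+\sum_{v=1}^{t}e_{i+v-2}\,u_{t-v}.
\end{equation}
Hence $M_{i+t}\neq0$ whenever $u_0,\ldots,u_t$ are positive. This proves the first assertion. It also shows that the sequence is $(h-2)$-nondegenerate when $mn\leq3$.

In the latter case, Corollary \ref{cor.euler} gives $e_l=0$ for $i-1\leq l\leq i+h-3$. Taking $t=h-1$ in (\ref{eqn.solve}), we find $C\otimes\bS_{i,i+h-1}=0$. This holds for every simple $C$, so $\bS_{i,i+h-1}=0$ by Nakayama's lemma. The higher components vanish because $\bS(\cE)$ is generated in degree one.
\end{proof}

The next argument adapts the one used by Stephenson and Zhang \cite{sz} to show that noetherian graded algebras cannot grow exponentially.

\begin{proposition}\label{prop.nonnoeth}
If $mn>4$ and $x\in X$ is a closed point, then $f_0^*\cO_x$ is not a noetherian object of $\cp$.
\end{proposition}

\begin{proof}
Write $\delta=\lambda+\lambda^{-1}$ with $\lambda>1$. Let $M\in\gr$ have components of finite length. By Theorem \ref{thm.coh} and (\ref{eqn.rec}), the limit
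$$\epsilon(M)=\lim_{l\to\infty}\lambda^{-l}q_l(M)$$
exists. It is nonnegative and additive on short exact sequences. For a simple $C\in{\sf coh}\,X_i$, Corollary \ref{cor.euler} and (\ref{eqn.solve}) give
$$\epsilon(P_i(C))=\frac{\sqrt{r_i}\,\lambda^{1-i}}{\lambda-\lambda^{-1}}.$$
This is positive and tends to zero as $i\to\infty$.

Let $L=P_0(\cO_x)$. Suppose $N\subseteq L$ is finitely presented and $\epsilon(L/N)>0$, as is the case for $N=0$. Choose $i$ so large that $L/N$ is a helix from degree $i$, that $(L/N)_i\neq0$, and that $\epsilon(P_i(C))<\epsilon(L/N)$ for every simple $C$.

Take a simple subsheaf $C\subseteq(L/N)_i$, and let $N'/N$ be the image of $P_i(C)\to L/N$. By Theorem \ref{thm.coh}, $N'$ is finitely presented, and by the choice of $i$ we have $\epsilon(L/N')>0$. The maps $\mu_l^\flat$ of $N'/N$ are monomorphisms for $l\geq i$, so $N'/N$ is nonzero in every degree $l\geq i$. Thus $\pi N\subsetneq\pi N'$. Repeating the construction gives an infinite strictly ascending chain in $\pi L$.
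\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.main}]
Suppose first that $mn\leq3$. By Proposition \ref{prop.nondeg}, $\bS_{ij}=0$ for $j-i\geq5$. Together with Lemma \ref{lem.fp}, this shows that the finitely presented modules are exactly those with finitely many nonzero components, all of them coherent. These form an abelian subcategory of $\Gr$, which proves (1) and (2) in this case.

Now suppose that $mn\geq4$. The adjoint sequence is nondegenerate by Proposition \ref{prop.nondeg}, so (1) follows from Theorem \ref{thm.coh}.

By Corollary \ref{cor.euler}, the functor $-\otimes\bS_{ij}$ is exact. Hence $\bS_{ij}$ is locally free on the left, and therefore on both sides. The same corollary, applied to $A=\cO_{X_i}$, shows that the sequence in (2) is exact after taking direct image to $X_j$. The supports are finite over $X_j$, so the sequence itself is exact. This proves (2).

Part (3) is Theorem \ref{thm.sod}, and part (4) is Proposition \ref{prop.nonnoeth}.
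\end{proof}

\end{document}
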